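# Finiteness of attractor points and attractor flow trees for Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Denef and G. Moore conjectured that only finitely many split attractor flows with regular endpoints issue from a given charge at a given point in the moduli space of a Calabi–Yau threefold. We prove this for every one-parameter moduli space. With any number of parameters, we prove it for all starting points outside a set of measure zero. We also show that every such moduli space contains only finitely many attractor points of bounded entropy. The proofs use the exact periods, and make no assumption on the singular fibers.

## I. Overview

### 1. Introduction

An integral class γ ∈ H³(X,ℤ) on a Calabi–Yau threefold has a mass, which depends on the complex structure of X. The gradient flow of the mass is the attractor flow of S. Ferrara, R. Kallosh, and A. Strominger [FKS]. Its fixed points, where γ ∈ H^{3,0} ⊕ H^{0,3}, are the attractor points. F. Denef [Den] found that black holes with several centers correspond to flows that split into trees. To count BPS states by summing over such trees, one needs the following statement [DM, §3.2.2 and Appendix C].

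**Conjecture 1.1** (Denef–Moore). *For a fixed charge and a fixed starting point, there are only finitely many attractor flow trees that end at regular attractor points.*

Three things could go wrong, all at the boundary of the moduli space. Attractor points of small mass could accumulate there. A flow could escape to infinite distance without losing its mass. Finally, a flow could split infinitely often while approaching a singular threefold.

We exclude the first two possibilities in general. We exclude the third when h^{2,1} = 1, and for almost every starting point otherwise.

### 2. Background

Let S be a smooth connected quasi-projective variety of dimension n ≥ 1. Let 𝓗 be an integral variation of Hodge structure on S, of weight 3, with Hodge numbers (1,n,n,1) and polarization Q. We use two conditions.

- **(K)** The Kodaira–Spencer map T_S → Hom(𝓗^{3,0}, 𝓗^{2,1}) is an isomorphism.
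- **(G)** After a finite étale cover, the local monodromy is unipotent, and the canonical extension L of 𝓗^{3,0} to a projective normal crossing compactification S̄ is semiample.

Both hold for moduli spaces of polarized Calabi–Yau threefolds with level structure. Condition (K) follows from the unobstructedness of deformations. Condition (G) is a theorem of B. Bakker, S. Filipazzi, M. Mauri, and J. Tsimerman [BFMT, Corollary 1.8]. When n = 1, (K) implies (G), because deg L > 0.

Let J be the Weil operator, so that (u,v) = Q(Ju,v) is the Hodge inner product on real classes, with norm ‖·‖. For t ∈ S, let P_t be the plane of real classes in H^{3,0} ⊕ H^{0,3}. We decompose a real class as γ = γ′ + γ″, with γ′ ∈ P_t and γ″ ⊥ P_t. Its *mass* is m = ‖γ′‖. An *attractor* is a pair (t,γ) with γ integral, γ ≠ 0, and γ″ = 0. Its entropy is πm²/2.

Let 𝒞 be the total space of P minus the zero section, and write r = ‖x‖ for x ∈ 𝒞. By (K), a flat frame gives a local diffeomorphism from 𝒞 to H_ℝ. The Weil–Petersson metric on S is ‖(dx)″‖²/r².

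A *state* is a pair (x,γ), with x ∈ 𝒞 and γ integral, such that γ′ is a positive multiple of x. In particular, Q(x,γ) = 0. Up to scaling x, a state is just a pair (t,γ) of positive mass. Its *ray* is the lift to 𝒞 of the line

$$x(\tau)=x+\tau\gamma ,$$

on the maximal interval [0,τ_∞) where the lift exists and m > 0.

Griffiths transversality gives d(Jx) = J(dx)′ − J(dx)″. Along a ray, (x,x) therefore has derivative 2rm, and (x,γ) = rm has derivative m² − ‖γ″‖². With ℓ denoting Weil–Petersson arc length, we obtain

$$\dot r=m,\qquad \dot m=-\frac{\|\gamma''\|^2}{r},\qquad \dot\ell=\frac{\|\gamma''\|}{r},\qquad \frac{d}{d\tau}\frac xr=\frac{\gamma''}{r}. \tag{2.1}$$

This is the attractor flow in its integrated form [Den]. We write m_∞ for the limit of the mass along the ray.

A *flow tree* with root (x,γ) is defined recursively. It is one of the following:

1. the ray of (x,γ), provided that it converges to an attractor in S;
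2. a segment [0,τ] of this ray, with τ ≥ 0, followed by two flow trees with roots (x(τ),γ₁) and (x(τ),γ₂), where γ = γ₁ + γ₂ and Q(γ₁,γ₂) ≠ 0.

A tree has finitely many edges, and its mass is the mass of its root. Masses add at each vertex and decrease along each edge.

### 3. Summary of the main results

The first result concerns the possible endpoints.

**Theorem A.** *Assume (K). For every M, there are only finitely many attractors (t,γ) of mass at most M.*

In particular, the masses of attractors have a positive lower bound m₀. A tree of mass at most M thus has at most M/m₀ endpoints, all taken from one finite set.

Under (G), a power of L defines a morphism π: S̄ → Y with connected fibers, onto a normal projective variety. We single out the points of Y that lie *at finite distance*. At each such point p, the planes P_t have a limit P_p (see §13).

**Theorem B.** *Assume (K) and (G). Every ray with m_∞ > 0 converges to a point p ∈ Y at finite distance. For almost every state, either m_∞ = 0, or τ_∞ = ∞ and γ ∈ P_p.*

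Our main result is Conjecture 1.1 for generic starting points.

**Theorem C.** *Assume (K) and (G). For every M, there is a closed subset Σ_M ⊂ S of measure zero, outside of which the number of flow trees of mass at most M starting at t is locally bounded. In particular, for almost every t ∈ S, Conjecture 1.1 holds for all charges at t.*

In two situations there is no exceptional set.

**Theorem D.** *Assume (K) and (G). If n = 1, or if the Weil–Petersson metric is complete, then Conjecture 1.1 holds for every charge at every point of S.*

Two limitations should be stated. For n ≥ 2 we do not settle the conjecture on the exceptional set, because we cannot exclude a ray that winds infinitely often on its way into a singular point. We also do not treat the variant in which trees may end at massless singular points.

The proofs rest on three estimates. An integral class of bounded Hodge norm cannot be nearly attractive close to a point at infinite distance (§8). Near a point at finite distance, the difference between the holomorphic 3-form and its limit is approximated by a derivative of the 3-form; this produces a function that is convex along rays (§10, §13). A length–area inequality then restricts the charges of all trees rooted near that point (§16).

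### 4. History of the problem

G. Moore [Moo] began the arithmetic study of attractor points, and F. Denef and M. Douglas [DD] computed their expected density. Theorem A is an analogue of the finiteness theorems for Hodge classes [CDK] and for self-dual classes [BGST]. Those theorems fix the self-intersection number of the class, which vanishes in odd weight. The odd-weight version in [BGST] requires both γ and Jγ to be integral, and so does not cover attractors.

Denef and Moore proved a weaker form of their conjecture in the large volume approximation, for trees ending in a prescribed region of Teichmüller space, such as a compact one [DM, Appendix C]. M. Kontsevich and Y. Soibelman [KS] treated flow trees as tropical curves, and made them part of their theory of wall-crossing structures. Finiteness results for the noncompact threefolds K_{ℙ²} and K_{ℙ¹×ℙ¹} appear in [BDLP] and [LPR]. We know of no earlier general result for the exact periods of compact threefolds.

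The Hodge-theoretic criterion for finite distance is due to C.-L. Wang [Wan] in one variable, and to J. Monnee [Mon] in several. The last step of Proposition 12.2 compares length with the mass of an auxiliary class, as in [Mon].

### 5. Conventions

Attractors and trees lift to finite étale covers. We may therefore assume that the local monodromy is unipotent, and we fix S̄. Condition (K) is assumed throughout, and (G) from §11 on. The letter C denotes a constant that may change from line to line.

We use three facts about sets definable in the o-minimal structure ℝ_{an,exp} [vdDM], [YC]. A discrete definable set is finite. A definable map with discrete fibers has fibers of bounded size. A bounded definable set of dimension k is covered by O(δ^{−k}) balls of radius δ.

## II. Estimates at the boundary

### 6. Degenerations of Hodge structure

Fix q ∈ S̄, and coordinates s_j = e^{2πiz_j} centered at q and adapted to the boundary. Put y_j = Im z_j. We treat all n coordinates as punctured, with monodromy logarithm N_j = 0 if {s_j = 0} is not a boundary divisor. Estimates extend across such divisors by continuity. We always take s small and |Re z_j| ≤ 1.

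Let N(z) = Σ z_jN_j and N_I = Σ_{i∈I} N_i. Let W^I be the weight filtration of N_I, centered at 0, and let W = W^{\{1,…,n\}}. We write |·| for a fixed norm on the space H_ℂ of multivalued flat sections. We need the following known results.

**(6.1)** The period map has the form e^{N(z)}e^{Γ(s)}F, with Γ holomorphic and Γ(0) = 0. The operator e^{Γ(s)} commutes with N_j when s_j = 0 ([CK2, Proposition 2.6]; see also [Schn]). The filtrations F and W, the latter shifted by 3, form a polarized mixed Hodge structure with Deligne splitting I^{a,b}. The N_j are morphisms of type (−1,−1), and each W^I is a filtration by mixed Hodge substructures [Schm], [CKS]. If N′ is a positive combination of the N_j with j ∉ I, then W induces on Gr_k^{W^I} the weight filtration of N′, centered at k [CK1].

**(6.2)** As s → 0, the invariant distance between the period map and the nilpotent orbit e^{N(z)}F tends to zero [CKS, Theorem 1.15].

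**(6.3)** Suppose that y₁ ≥ ⋯ ≥ y_n, and put y_{n+1} = 1. If v ∈ W^{\{1,…,j\}}_{k_j} for every j, then [CKS, Theorem 5.21]

$$\|v\|^2+\|e^{N(z)}v\|^2\le C|v|^2\prod_j (y_j/y_{j+1})^{k_j}.$$

Applied to End 𝓗, this gives ‖N_j‖ ≤ C/y_j.

**(6.4)** Let Z′ ⊂ S̄ be an irreducible closed subvariety whose general point lies on exactly the boundary divisors indexed by I. Over an open subset of Z′, the bundle L is the top Hodge bundle of one of the polarized variations Gr_k^{W^I}. Its Chern form is semipositive, and is null exactly on the tangent vectors along which L is flat to first order. The integral of the top power of this form is (L^{dim Z′}·Z′) ([CKS, §5], [Kol, §5]).

### 7. The type of a boundary point

Let ω₀ span F³, and put ω(s) = e^{Γ(s)}ω₀. Then Ω = e^{N(z)}ω(s) generates L. We have ω₀ ∈ I^{3,d} for a unique integer d = d(q) between 0 and 3. The line I^{3−d,0} is spanned by

$$\eta_q=(N_1+\dots+N_n)^d\,\omega_0 ,$$

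and it is the only nonzero space of the form I^{a,0}.

Let d_I be the least integer with ω₀ ∈ W^I_{d_I}. We have d_I ≥ 0, because F³ vanishes on Gr_{−k}^{W^I} = N_I^k Gr_k^{W^I} for k > 0. We have d_I ≤ d, because N_I^{d_I}ω₀ is a nonzero element of I^{3−d_I, d−d_I}. By (6.1), the W^I-weight of ω(s) equals d_I wherever s_i = 0 for all i ∈ I. Define

$$V_q=\bigcap_j\ker N_j\;\cap\;\bigcap_I W^I_{-d_I}.$$

This subspace of H_ℂ is defined over ℚ.

**Lemma 7.1.** *We have η_q ∈ V_q, and Q(Ω, η̄_q) is holomorphic and nonzero at q. For v ∈ V_q,*

$$\|v\|\,\|\Omega\|\le C|v|,\qquad \|v\|^2\le C|v|^2(\min_j y_j)^{-d}.$$

*In particular, if d > 0, then ‖Ω‖ → ∞ as s → 0.*

*Proof.* Each N_j kills I^{3−d,0}. The mixed Hodge structure Gr^{W^I}_{d_I} contains the type (3,d). Its dual Gr^{W^I}_{−d_I} therefore contains the type (0,3−d), and hence also (3−d,0). By functoriality of the splitting, η_q ∈ W^I_{−d_I}. The function Q(Ω, η̄_q) = Q(ω(s), η̄_q) is nonzero at s = 0, because ω₀ is primitive and the limit is polarized.

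For the estimates, order the y_j decreasingly, write d_j = d_{\{1,…,j\}}, and put Π = ∏(y_j/y_{j+1})^{d_j}. Then Π ≥ y_n^d, and (6.3) gives ‖v‖² ≤ C|v|²/Π. It remains to prove that ‖Ω‖² ≤ CΠ. As in [Schn], we telescope:

$$\omega(s)=\omega_0+\sum_j\bigl(\omega(0,\dots,0,s_j,\dots,s_n)-\omega(0,\dots,0,s_{j+1},\dots,s_n)\bigr).$$

The j-th difference is O(|s_j|), and lies in W^{\{1,…,i\}}_{d_i} for all i < j. Its image under e^{N(z)} thus has squared norm at most C|s_j|²y_j³Π ≤ CΠ. ∎

This lemma does not use (K), so it also applies to the nilpotent orbit.

### 8. The main estimate at infinite distance

**Proposition 8.1.** *Consider a sequence of points t → q and of nonzero integral classes γ, with ‖γ‖ bounded and ‖γ″‖/‖γ‖ → 0. Then d(q) = 0.*

*Proof.* The rational numbers Q(N_jγ,γ) have bounded denominators, and are O(1/y_j) by (6.3). Hence they eventually vanish. With N = Σ y_jN_j, we get Q(Nγ,γ) = 0. The operator N is bounded in the Hodge norm.

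By (6.2), we may replace the period map by the nilpotent orbit, so that Ω = e^{N(z)}ω₀. Write γ = cΩ + c̄Ω̄ + o(‖γ‖). Since NΩ ∈ F², we have Q(NΩ,Ω) = 0. The form Q(N·,·) is symmetric, so Q(Nγ,γ) = 0 implies

$$Q(N\Omega,\bar\Omega)=o(\|\Omega\|^2).$$

Now consider the polynomial f(u) = −iQ(e^{2iuN}ω₀, ω̄₀), of degree at most 3. For u ≥ 1/2, it is the value of ‖Ω‖² at the point Re z + iuy. The last estimate says that f′(1)/f(1) → 0.

The function −log‖Ω‖² is plurisubharmonic and depends only on y, so log f is concave for u ≥ 1/2. It is also nondecreasing there, since a positive polynomial cannot tend to zero. Hence

$$1\le f(u)/f(1)\le e^{f'(1)/f(1)}\qquad(1\le u\le2).$$

Because the degree is bounded, f/f(1) tends coefficientwise to the constant 1. But f(0) is independent of y, so f(1) = ‖Ω‖² stays bounded. Lemma 7.1 gives d = 0. ∎

### 9. Finiteness of attractor points

Suppose that d(q) = 0. Apart from I^{3,0} and I^{0,3}, only the I^{a,b} with a,b ∈ {1,2} can be nonzero. Consequently,

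$$N_iN_j=0,\qquad \operatorname{im}N_j\subset W_{-1}=I^{1,1},\qquad V_q=W_0=W_{-1}^{\perp}.$$

We claim that

$$\|v\|^2+\|e^{N(z)}v\|^2\le C\Bigl(|v|^2+\sum_j y_j|N_jv|^2\Bigr),\qquad \|N_jv\|^2\le \frac{C|v|^2}{\min_i y_i}. \tag{9.1}$$

The second inequality is immediate from (6.3). For the first, order the y_j decreasingly, and let K_j = ker N₁ ∩ ⋯ ∩ ker N_j. Split v according to fixed complements of K_j in K_{j−1}. The j-th component v_j satisfies |v_j| ≤ C Σ_{i≤j}|N_iv|, and contributes at most Cy_j|v_j|² by (6.3). The component in K_n contributes at most C|v|².

By (6.1), N_jω(s) is divisible by s_j. The H_ℂ-valued function

$$\Omega=\omega(s)+\sum_j z_jN_j\omega(s) \tag{9.2}$$

therefore extends continuously to the boundary, and it is definable for |Re z_j| ≤ 1. Every point q′ near q has d(q′) = 0, and the value of Ω at q′ spans ℂη_{q′}.

*Proof of Theorem A.* Suppose that there are infinitely many attractors of mass at most M. After passing to a subsequence, their base points converge to some q ∈ S̄. Proposition 8.1 gives d(q) = 0.

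Write γ = 2Re(cΩ). The numbers c are bounded, since ‖Ω‖ is bounded below by Lemma 7.1. By (9.2), the classes γ are bounded in the lattice, so we may assume that γ is constant. The set of (c,z) with 2Re(cΩ) = γ is definable, and it is discrete by (K). It is therefore finite, which is a contradiction. ∎

### 10. The main estimate at finite distance

We continue to assume that d(q) = 0. The flat Hermitian form h(u,v) = −iQ(u,v̄) equals ‖·‖² on H^{3,0} and −‖·‖² on H^{2,1}. Scale η = η_q so that h(η,η) = 1, and multiply Ω by a holomorphic unit so that h(Ω,η) = 1. Then

$$\lambda=\Omega-\eta$$

is a holomorphic section of the canonical extension of 𝓗 that vanishes at q.

**Proposition 10.1.** *As t → q, the following hold.*

*(a) ‖λ‖ → 0. Moreover, |e^{−N(z)}λ| ≤ C‖λ‖, and |λ| ≤ C_ε‖λ‖^{1−ε} for every ε > 0.*

*(b) ‖λ − λ^{2,1}‖ = o(‖λ‖).*

*(c) Q(Ω,η) = o(‖λ‖²).*

*Proof.* Choose a modification on which the ideal generated by the coefficients of λ is locally monomial, in coordinates adapted to a normal crossing boundary. By properness and continuity, it suffices to argue along a sequence converging to a point over q. That point again has d = 0, since its monodromy fixes η. In the new coordinates,

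$$\lambda=s^a\mu,\qquad \mu=e^{N(z)}\mu_0(s),\qquad \mu_0(0)\ne0,\qquad a\neq0 .$$

After passing to a subsequence, fix an index j for which y_j is largest among the indices with a_j > 0. Differentiating in the direction s_j∂_j gives ∇_{s_j∂_j}Ω = s^aχ, where

$$\chi=a_j\mu+\frac{1}{2\pi i}N_j\mu_0+s_je^{N(z)}\partial_j\mu_0 .$$

By transversality, χ is a section of F².

We first show that ‖χ‖ is bounded below. Its value (a_j + N_j/2πi)μ₀(0) at the origin is nonzero. Since F² ∩ W_{−1} = 0, this value pairs nontrivially with some v ∈ W₀. Then Q(χ,v) has a nonzero limit, while ‖v‖ is bounded.

Next we show that

$$\|\chi-a_j\mu\|\to0. \tag{10.2}$$

The term N_jμ₀ tends to zero by (9.1). If a_i = 0, then N_iμ₀ vanishes on s_i = 0, because N_iλ = N_iΩ does. The same then holds for N_i∂_jμ₀. If a_i > 0, then y_i ≤ y_j. Hence (9.1) bounds the squared norms of both μ and e^{N(z)}∂_jμ₀ by Cy_j. This proves (10.2).

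It follows that C^{−1} ≤ ‖μ‖² ≤ Cy_j, which gives the first two assertions of (a). It also follows that λ lies within o(‖λ‖) of F². Since h(λ,Ω) = h(λ,λ), the (3,0)-component of λ is O(‖λ‖²). This proves (b).

For (c), let G = Q(Ω,η), a holomorphic function that vanishes at the origin. Since Q(∇Ω,Ω) = 0, we have

$$s_i\partial_iG=-s^{2a}\,Q(\nabla_{s_i\partial_i}\mu,\mu)\qquad\text{for every } i.$$

Comparing power series gives G = s^{2a}G₁ with G₁ holomorphic, and

$$(2a_j+s_j\partial_j)G_1=-Q(\chi-a_j\mu,\mu).$$

By (10.2), G₁ = o(‖μ‖²), which is (c).

Finally, return to the original coordinates, and put λ₀ = e^{−N(z)}λ. Then λ = λ₀ + Σ z_jN_jλ₀, and |N_jλ₀| ≤ C min(|s_j|, |λ₀|). Thus |λ| ≤ C_ε|λ₀|^{1−ε}, which completes (a). ∎

## III. The contraction defined by the Hodge bundle

### 11. Flat vectors along the fibers

Choose k so that L^k is the pullback of an ample line bundle under π: S̄ → Y. Write S̄_p = π^{−1}(p). Near this fiber, let θ be a generator of L^k pulled back from Y. We extend Q to tensor powers. The following lemma is a form of the flatness of the Hodge bundle along contracted subvarieties, which is central in [BFMT].

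**Lemma 11.1.** *The function d is constant on S̄_p. The tensors η_q^{⊗k}, scaled so that Q(θ, η̄_q^{⊗k}) equals 1 at q, are the germs of a single flat section σ_p, defined near S̄_p.*

*Proof.* Let R ⊂ S̄_p be an irreducible curve. Let I index the boundary divisors containing R, and put d = d_I. Since deg L|_R = 0, (6.4) shows that L is flat in Gr_d^{W^I} over an open part of R.

We may therefore scale η_q = N_I^dω so that it is flat in Gr_{−d}^{W^I}. Its derivative then lies in F^{2−d} ∩ W^I_{−d−1} = I^{2−d,0} = 0. So η_q is a flat vector η on this part of R. Its monodromy is unitary, because it preserves the polarization of the graded piece.

Now let q be any point of R, and take a branch of R at q. Along it, the line ℂη is spanned by e^{N(z)}N_I^dω(s). This line is killed by the logarithm N′ of the monodromy of the branch, which is a positive combination of the N_j with j ∉ I. Passing to the limit gives e^{N″}N_I^dω₀ ∈ ℂη, for some linear combination N″ of the N_j.

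Thus N′ kills the class of ω₀ in Gr_d^{W^I}, and (6.1) gives d(q) ≤ d. Hence d(q) = d, and N_I^dω₀ spans I^{3−d,0}. All the N_j kill this line, so ℂη = ℂη_q.

The line ℂη_q is therefore flat along every curve in S̄_p. It is then flat on each stratum of S̄_p, and compatible with specialization, since each local branch of a stratum contains a branch of a curve. So the line is locally constant on S̄_p, and so is d.

For a flat generator η, the function Q(θ, η̄^{⊗k}) is holomorphic, with single-valued absolute value on the normalization of each curve. It is locally constant by the maximum principle. The scaled tensors thus form a flat section along S̄_p, which extends to a neighborhood. ∎

We say that p lies *at finite distance* if d = 0 on S̄_p.

### 12. Paths of finite length

The spaces V_q are the stalks of a constructible sheaf 𝒱 on S̄. The sheaf 𝒢 = π_*(𝒱^{⊗k}) is constructible on Y, and σ_p ∈ 𝒢_p. For σ ∈ 𝒢_p, the function

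$$g_\sigma=Q(\theta,\bar\sigma)\big/Q(\theta,\bar\sigma_p)$$

is holomorphic near S̄_p. It therefore descends to a neighborhood of p in Y.

**Lemma 12.1.**

*(a) Near S̄_p, the functions g_σ and log(|Q(θ,σ̄_p)|/‖θ‖) have bounded Weil–Petersson gradient.*

*(b) Let Z ⊂ Y be an irreducible subvariety. For p in a dense Zariski-open subset of Z, the functions g_σ with σ ∈ 𝒢_p restrict to an immersion of Z at p.*

*Proof.* (a) Along a unit tangent vector, ∇θ = αθ + θ′, with θ′ ⊥ θ and ‖θ′‖ ≤ k‖θ‖. The terms involving α cancel in the derivatives of both functions. The remaining terms are bounded, since ‖σ‖‖θ‖ ≤ C by Lemma 7.1.

(b) Choose an irreducible Z′ ⊂ S̄ that maps generically finitely onto Z. Then L is big on Z′. By (6.4), its Chern form is positive definite at some point. This is an injectivity condition on the algebraic Higgs field, so it holds on a dense Zariski-open subset.

Take p general. Then 𝒢|_Z is locally constant near p, and p has a preimage q ∈ Z′ where the form is positive definite and Z′ → Z is étale. For q′ ∈ Z′ near q, the tensor η_{q′}^{⊗k} is the germ of an element of 𝒢_p. Put

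$$\kappa(q'',q')=Q\bigl(\omega(q''),N_I^d\,\overline{\omega(q')}\bigr).$$

Up to constants, the functions (κ(·,q′)/κ(·,q))^k occur among the g_σ. Suppose that a tangent vector v at q kills all of them. Then the derivative of log κ(·,q′) along v is independent of q′. Differentiating in q′ along v̄ shows that the curvature of the Hodge metric |κ(q′,q′)| vanishes on v. Hence v = 0. ∎

**Proposition 12.2.** *A path in S of finite Weil–Petersson length converges in Y to a point at finite distance.*

*Proof.* Let A ⊂ Y be its set of accumulation points, and let Z be an irreducible component of the Zariski closure of A. Choose p ∈ A ∩ Z as in Lemma 12.1(b), and outside the other components. On a small compact neighborhood B of p, the functions g_σ separate p from all other points of A ∩ B.

Suppose that the path does not converge to p. Then it contains subpaths in B, with lengths tending to zero, that join points tending to p with points of ∂B. By Lemma 12.1(a), there is a point of A ∩ ∂B at which all g_σ have the same values as at p. This is a contradiction.

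So the path converges to p. By Lemma 12.1(a), ‖θ‖ stays bounded along it, and Lemma 7.1 gives d = 0. ∎

### 13. A convex function

Fix p at finite distance, and a small neighborhood U of S̄_p. Lemma 11.1 gives a flat vector η on U ∩ S, well-defined up to k-th roots of unity. We scale it so that h(η,η) = 1, and put P_p = Re(ℂη).

Let T be the smallest rational subspace with η ∈ T_ℂ. A monodromy transformation that fixes η fixes T pointwise, so T has finite monodromy. Since T ⊂ V_q for all q ∈ S̄_p, flat sections of T have bounded Hodge norm on U.

Define Ω and λ = Ω − η as in §10. The section λ vanishes on S̄_p.

**Lemma 13.1.** *After shrinking U, the norm ‖λ‖ is bounded below outside every neighborhood of S̄_p. The fiber S̄_p is either a point of S, or disjoint from S.*

*Proof.* Let Λ be an irreducible component of the zero set of λ. On Λ, the section Ω agrees with a flat vector, so every function g_σ is locally constant on Λ. Lemma 12.1(b), applied to the Zariski closure of π(Λ), shows that π is constant on Λ. Hence the zero set equals S̄_p near S̄_p. The first assertion now follows from Proposition 10.1(a). The second holds because S̄_p is connected, and the zeros of λ in S are isolated by (K). ∎

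On the part of 𝒞 over U, define

$$b=h(x/r,\eta),\qquad w=x/r-2\operatorname{Re}(b\eta),\qquad \psi=\sqrt2\,|b|-1 .$$

The function ψ is a variant of E. Calabi's diastasis. Below, o(1) refers to the limit π(t) → p.

Write x/r = 2Re(cΩ), so that 2|c|²‖Ω‖² = 1. Proposition 10.1 gives

$$\|\Omega\|^2=1+h(\lambda,\lambda)=1-(1+o(1))\|\lambda\|^2,\qquad b=c+o(\|\lambda\|^2).$$

Consequently,

$$\psi=\bigl(\tfrac12+o(1)\bigr)\|\lambda\|^2,\qquad \|w\|\le C\|\lambda\|. \tag{13.2}$$

**Lemma 13.3.** *Along any ray in U,*

$$\Bigl|\frac{d\psi}{d\ell}\Bigr|\le\sqrt2\,\Bigl|\frac{db}{d\ell}\Bigr|\le(1+o(1))\|\lambda\|,\qquad \frac{d}{d\tau}\bigl(r^2\dot\psi\bigr)\ge\|\gamma''\|^2 .$$

*Proof.* By (2.1), r·db/dτ = h(γ″,η) = −h(γ″,λ). Both Hodge components of γ″ have norm ‖γ″‖/√2, so the first estimate follows from Proposition 10.1(b).

The function rb = h(x,η) is affine in τ, so |rb| is convex. Hence the second derivative of rψ is at least −r̈ = ‖γ″‖²/r. Now use the identity

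$$\frac{d}{d\tau}(r^2\dot\psi)=r\,\frac{d^2}{d\tau^2}(r\psi)-r\ddot r\,\psi,$$

in which the last term is nonnegative. ∎

## IV. Attractor flows

### 14. The limit of a ray

We begin with the first half of Theorem B.

**Proposition 14.1.** *Every ray with m_∞ > 0 converges to a point p ∈ Y at finite distance.*

*Proof.* By (2.1), the integral ∫‖γ″‖² dτ/r is finite. If τ_∞ < ∞, the ray has finite length by the Cauchy–Schwarz inequality, and Proposition 12.2 applies.

If τ_∞ = ∞, then ∫dτ/r diverges. So there are times τ_i → ∞ at which ‖γ″‖ → 0, and at which the base points converge to some q ∈ S̄. By Proposition 8.1, p = π(q) lies at finite distance. At time τ_i, we have

$$\psi\le\varepsilon_i,\qquad \sqrt2\,|h(\gamma,\eta)|\le(1+\varepsilon_i)\,m_\infty,$$

with ε_i → 0. As long as the ray remains in U, it follows that

$$\sqrt2\,|h(x(\tau),\eta)|\le(1+\varepsilon_i)\bigl(r(\tau_i)+m_\infty(\tau-\tau_i)\bigr)\le(1+\varepsilon_i)\,r(\tau).$$

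In other words, ψ ≤ ε_i. By Lemma 13.1 and (13.2), the ray eventually stays in U and converges to p. ∎

In a flat frame along such a ray, x/r has a limit ξ_∞. It equals γ/m_∞ if τ_∞ = ∞, and is a positive multiple of x + τ_∞γ otherwise. We call the ray *direct* if ξ_∞ ∈ P_p. This is not automatic, since the monodromy on U ∩ S can be large.

For a direct ray, b → h(ξ_∞,η), and so (13.2) gives ‖x/r − ξ_∞‖ → 0. A ray with m_∞ > 0 that converges to a point of S is direct, and has τ_∞ = ∞.

**Lemma 14.2.** *Suppose that a ray with m_∞ > 0 converges to p ∉ π(S). Put u = ∫_τ^{τ_∞} r^{−2}dτ. For every ε > 0 and all sufficiently small u,*

$$\|\lambda\|\le u^{1-\varepsilon},\qquad \int_\tau^{\tau_\infty}\|\gamma''\|^2\,d\tau\le u^{1-\varepsilon}.$$

*Proof.* Regard ψ > 0 as a function of u. Lemma 13.3 and (13.2) give

$$\psi_{uu}\ge r^2\|\gamma''\|^2=\ell_u^2\ge(1-o(1))\,\frac{\psi_u^2}{2\psi}.$$

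For each α > 1/2, the function ψ^α is therefore convex near u = 0. Since it tends to zero, ψ^α ≤ Cu, which gives the first estimate. As ψ itself is convex and increasing near u = 0, the integral is at most ψ_u(u) ≤ ψ(2u)/u. ∎

Note that u is comparable to τ_∞ − τ if τ_∞ < ∞, and to 1/τ if τ_∞ = ∞.

### 15. Almost every ray is direct

Lebesgue measure on H_ℝ pulls back to r^{2n+1} dr dϑ dvol on 𝒞, where ϑ is the angle in P_t and dvol is the Weil–Petersson volume. Locally, the states with charge γ form an open subset of the hyperplane Q(x,γ) = 0. Dividing Lebesgue measure by dQ(x,γ) shows that the flow preserves the measure

$$r^{2n}m^{-1}\,dr\,d\mathrm{vol}$$

on the space of states. Since ṙ = m, each ray meets {r = 1} at most once, and the flux through this hypersurface is dvol. Hence:

**(15.1)** *The states with r = 1 whose rays spend time at least δ in a Borel set 𝓑 have volume at most δ^{−1} times the measure of 𝓑.*

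Cover {d = 0} by the interiors of countably many closed polydisks Δ, each contained in a slightly larger chart as in §9. On Δ we use the flat frame with |Re z_j| ≤ 1/2. Let y be the maximum of 1 and the y_j that belong to boundary divisors.

By (9.1) and duality, |v|² ≤ Cy‖v‖². For R ≥ 1, the number of integral classes with ‖γ‖ ≤ R is thus at most CR^{2n+2}y^{n+1}. Since N_jω/s_j is holomorphic, (9.1) also bounds the Weil–Petersson metric by Cy times the Euclidean metric. In particular,

$$\int_{\Delta\cap\{y\ge y_0\}}y^{n+1}\,d\mathrm{vol}\le Ce^{-y_0}. \tag{15.2}$$

Let Δ_δ be the set of t ∈ Δ ∩ S such that |Ω(t) − cΩ(q′)| ≤ δ for some c ∈ ℂ and some boundary point q′ of the larger chart. Here Ω is given by (9.2), and we allow |Re z_j| ≤ 1 at q′.

The vectors 2Re(cΩ(q′)) form a definable set of dimension at most 2n in H_ℝ ≅ ℝ^{2n+2}. The δ-neighborhood of a bounded part of this set has volume O(δ²). The map (t,c) ↦ 2Re(cΩ(t)) is a definable local diffeomorphism, so its fibers have bounded size. It follows that vol(Δ_δ) ≤ Cδ². Taking y₀ = 2|log δ| in (15.2), we obtain

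$$\int_{\Delta_\delta}y^{n+1}\,d\mathrm{vol}\le C\delta^{3/2}. \tag{15.3}$$

*Proof of Theorem B.* It remains to prove the second assertion. By scaling, we may consider rays that start at r = 1. Suppose that such a ray has m_∞ > 0 and converges to p ∉ π(S). Its tail lies in the first A polydisks, for some integer A. Since a countable union of null sets is null, we may fix A. We may also assume that 1/A ≤ m ≤ A along the ray.

*Case 1: τ_∞ < ∞.* We may assume that r ≤ A. Fix a small ε > 0. Let 𝓑_δ be the set of states with

$$1\le r\le A,\qquad m\ge 1/A,\qquad \|\gamma\|\le\delta^{-\varepsilon},$$

whose base point lies in Δ_{δ^{1−ε}} for one of the first A polydisks. By (15.3), the measure of 𝓑_δ is at most Cδ^{3(1−ε)/2−(2n+2)ε}, which is o(δ).

Now consider the time interval [τ_∞ − δ, τ_∞), for small δ. By Lemma 14.2 and Proposition 10.1(a), applied with a smaller ε, the condition on the base point holds throughout this interval. By Lemma 14.2, the bound on ‖γ‖ holds on at least half of it. So the ray spends time at least δ/2 in 𝓑_δ, for all small δ. By (15.1), such rays form a null set.

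*Case 2: τ_∞ = ∞ and γ ∉ P_p.* The vector

$$e=\gamma-2\operatorname{Re}\bigl(h(\gamma,\eta)\,\eta\bigr)$$

is nonzero and flat along the ray. Near S̄_p, the vector η takes only finitely many values in the frame of each polydisk. Thus e lies in finitely many translates of the lattice, and |e| is bounded below.

On the other hand, ‖e‖ ≤ C(‖λ‖ + ‖γ″‖) by (13.2). For large τ₀, Lemma 14.2 gives ‖e‖ + ‖γ″‖ ≤ τ₀^{−2/3} on at least half of [τ₀, 2τ₀]. At those times, y ≥ τ₀. By (15.2), the states with

$$1\le r\le3A\tau_0,\qquad m\ge1/A,\qquad \|\gamma\|\le A+1,\qquad y\ge\tau_0$$

have measure at most Cτ₀^{2n+1}e^{−τ₀}. By (15.1), these rays also form a null set. ∎

### 16. Bounding the charge of a tree

The following is a length–area inequality for flow trees.

**Lemma 16.1.** *Consider a flow tree with root charge γ and mass m. Let v be a real class, transported flatly along the tree. Suppose that the Hodge distance from v to the line ℝx is at most β(ℓ) at all points of the tree at distance ℓ ≤ R from the root, where β is positive and nondecreasing. Then*

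$$|Q(\gamma,v)|\le 2m\cdot\max\Bigl\{\beta(R),\ \Bigl(\int_0^R\frac{d\ell}{\beta}\Bigr)^{-1}\Bigr\}.$$

*Proof.* Assume that |Q(γ,v)| > 2mβ(R). At each point of the tree, let ρ = m/|Q(γ,v)|, computed with the mass and charge at that point. Mass and charge are additive, so we can choose a branch along which ρ never increases.

Since Q(γ,x) = 0, we have |Q(γ,v)| ≤ β‖γ‖. For ℓ ≤ R, this gives m ≤ ρβ‖γ‖ < ‖γ‖/2 on the branch, and hence ‖γ″‖ ≥ ‖γ‖/2. The branch therefore cannot end within distance R. By (2.1),

$$\frac{d\rho}{d\ell}=-\frac{\|\gamma''\|}{|Q(\gamma,v)|}\le-\frac1{2\beta}.$$

Since ρ remains positive, integrating over [0,R] gives the result. ∎

**Corollary 16.2.** *The roots of flow trees over a compact subset of S satisfy ‖γ‖ ≤ Cm.*

*Proof.* Choose R so that transport along paths of length R from the compact set at most doubles Hodge norms. Take v = Jγ and β = 2‖γ‖. ∎

Near a singular point, the same inequality gives an exact vanishing statement.

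**Proposition 16.3.** *Fix p at finite distance, ξ ∈ P_p, and M > 0. There is ε > 0 with the following property. If (x,γ) is the root of a flow tree of mass at most M, lies over U, and satisfies ‖λ‖ + ‖x/r − ξ‖ ≤ ε, then Q(γ,ξ) = 0.*

*Proof.* By Lemma 13.3 and (13.2), the functions √ψ and b are Lipschitz along the tree. So there is R₀ > 0, independent of small ε, such that all points at distance ℓ ≤ R₀ from the root lie over U and satisfy

$$\|x/r-\xi\|\le C(\varepsilon+\ell).$$

First apply Lemma 16.1 to the vectors of an integral basis of T, with β constant. The integers Q(γ,v) are then bounded in terms of M. Since ξ ∈ T_ℝ, the number Q(γ,ξ) belongs to a finite set that does not depend on ε.

Next apply the lemma to v = ξ, with β = C(ε + ℓ) and R = √ε. This gives |Q(γ,ξ)| ≤ CM/|log ε|. For small ε, the only possible value is zero. ∎

### 17. Counting trees

By Theorem A, the mass is at least m₀ > 0 at every point of every flow tree.

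**Lemma 17.1.** *Suppose that the ray of (x,γ) has m_∞ = 0, or is direct. Then there is τ₁ < τ_∞ such that, in every tree with this root, the first vertex occurs no later than τ₁. If m_∞ = 0 or τ_∞ = ∞, the same τ₁ works for all nearby states.*

*Proof.* If m_∞ = 0, choose τ₁ with m(τ₁) < m₀.

If the ray is direct, then ‖λ‖ + ‖x/r − ξ_∞‖ → 0. At a sufficiently late vertex, Proposition 16.3 gives Q(γ₁,ξ_∞) = 0. We also have Q(γ₁,x(τ)) = 0. Since γ lies in the span of ξ_∞ and x(τ), it follows that Q(γ₁,γ₂) = Q(γ₁,γ) = 0. This is not allowed at a vertex.

Suppose in addition that τ_∞ = ∞, so that γ = 2Re(aη) with √2|a| = m_∞. On U, Proposition 10.1 gives

$$m=\frac{\sqrt2\,|h(\gamma,\Omega)|}{\|\Omega\|}=m_\infty\Bigl(1+\bigl(\tfrac12+o(1)\bigr)\|\lambda\|^2\Bigr),\qquad \|\gamma''\|\le C\|\lambda\|.$$

Because m decreases, any ray with charge γ that comes close to p stays close to p. Along it, x/r = γ′/m stays close to ξ_∞. The preceding argument therefore applies to all nearby rays after one fixed time. ∎

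*Proof of Theorem C.* Let 𝒩₀ be the null set of states excluded in Theorem B. Let 𝒩 be the smallest set of states that contains 𝒩₀, is invariant under the flow in both directions, and has the following property: if (x,γ₁) ∈ 𝒩, and (x,γ) is a state with Q(γ,γ₁) ≠ 0, then (x,γ) ∈ 𝒩.

We claim that 𝒩 is null. When Q(γ,γ₁) ≠ 0, the subspace γ^⊥ ∩ γ₁^⊥ is transverse to γ₁ inside γ₁^⊥, and transverse to γ inside γ^⊥. A flow-invariant null set of states with charge γ₁ thus meets this subspace in a null set. The rays with charge γ through that set again form a null set. Since 𝒩 is obtained by countably many such steps, the claim follows. As 𝒩 is invariant under scaling, its image in S is also null.

Let ν_j(x,γ) be the number of trees with root (x,γ) and at most j endpoints. We show by induction that ν_j is bounded near every state outside 𝒩. Clearly ν₁ ≤ 1.

Fix a state outside 𝒩. For all nearby states, the first vertex occurs by the time τ₁ of Lemma 17.1, and hence over a compact subset of S. By Corollary 16.2, there are only finitely many possibilities for γ₁. Each of them determines the time of the vertex,

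$$\tau=-Q(\gamma_1,x)\big/Q(\gamma_1,\gamma),$$

as a continuous function of x.

After shrinking the neighborhood, we need only consider those γ₁ that occur for roots arbitrarily close to the given state. For each of them, the limiting vertex gives two states (x(τ),γ₁) and (x(τ),γ₂), of mass at least m₀. Neither belongs to 𝒩, so ν_{j−1} is bounded near both. This completes the induction.

Finally, let t lie outside the image of 𝒩. By Corollary 16.2, only finitely many charges are roots of trees of mass at most M near t. A charge of mass zero at t is not the root of any tree nearby. Every tree of mass at most M has at most M/m₀ endpoints, so the number of such trees is bounded near t. The set Σ_M where local boundedness fails is closed by definition, and we have shown that it is null. ∎

*Proof of Theorem D.* It suffices to show that every ray with m_∞ > 0 is direct. Indeed, Lemma 17.1 and the induction above, applied to a single state, then give finiteness for every root.

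By the bound on the metric in §15, a boundary point with d = 0 can be reached by a path of finite length. If the metric is complete, there are no such points, and every ray with m_∞ > 0 converges in S.

Now let n = 1, so that Y = S̄. Suppose that the ray converges to a puncture with d = 0 and monodromy logarithm N. If N = 0, the flat frame is single-valued. Then w → 0 in this frame, and the ray is direct.

If N ≠ 0, choose a nonzero real vector v ∈ im N. The holomorphic function Q(Ω,v) vanishes at the puncture, and is not identically zero by (K). The quantity

$$Q(x,v)=2r\operatorname{Re}\bigl(c\,Q(\Omega,v)\bigr)$$

is affine in τ, so it eventually stops changing sign. The argument of c·Q(Ω,v) is therefore bounded. Since c = b + o(1) has a nonzero limit, Re z is bounded along the ray. By (9.2), w again tends to zero in the flat frame, and the ray is direct. ∎

## V. Examples

### 18. The mirror quintic

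The Dwork pencil gives a variation satisfying (K) on the affine line minus the fifth roots of unity. The five conifold points have d = 0, and the point at infinity has d = 3. Attractor points are dense, because rational points are dense in 𝒞. By Theorem A, only finitely many have entropy below a given bound. By Theorem D, Conjecture 1.1 holds at every point, including those whose flow runs into a conifold point.

### 19. Binary cubic forms

Let 𝓗 be the third symmetric power of the standard variation on a modular curve. Integral classes are binary cubic forms. Those with an attractor point are the forms of positive discriminant, and the mass at that point is proportional to the fourth root of the discriminant. Here Theorem A recovers the classical finiteness of the number of classes of integral cubic forms with bounded positive discriminant.

## References

[BDLP] P. Bousseau, P. Descombes, B. Le Floch, and B. Pioline, *BPS dendroscopy on local ℙ²*, arXiv:2210.10712.

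[BFMT] B. Bakker, S. Filipazzi, M. Mauri, and J. Tsimerman, *Baily–Borel compactifications of period images and the b-semiampleness conjecture*, arXiv:2508.19215.

[BGST] B. Bakker, T. W. Grimm, C. Schnell, and J. Tsimerman, *Finiteness for self-dual classes in integral variations of Hodge structure*, Épijournal Géom. Algébrique (2023), arXiv:2112.06995.

[CDK] E. Cattani, P. Deligne, and A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995).

[CK1] E. Cattani and A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).

[CK2] E. Cattani and A. Kaplan, *Degenerating variations of Hodge structure*, Astérisque 179–180 (1989).

[CKS] E. Cattani, A. Kaplan, and W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).

[DD] F. Denef and M. R. Douglas, *Distributions of flux vacua*, JHEP 05 (2004), 072.

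[Den] F. Denef, *Supergravity flows and D-brane stability*, JHEP 08 (2000), 050.

[DM] F. Denef and G. W. Moore, *Split states, entropy enigmas, holes and halos*, JHEP 11 (2011), 129.

[FKS] S. Ferrara, R. Kallosh, and A. Strominger, *N=2 extremal black holes*, Phys. Rev. D 52 (1995).

[Kol] J. Kollár, *Subadditivity of the Kodaira dimension: fibers of general type*, Adv. Stud. Pure Math. 10 (1987).

[KS] M. Kontsevich and Y. Soibelman, *Wall-crossing structures in Donaldson–Thomas invariants, integrable systems and mirror symmetry*, arXiv:1303.3253.

[LPR] B. Le Floch, B. Pioline, and R. Raj, *BPS dendroscopy on local ℙ¹×ℙ¹*, arXiv:2412.07680.

[Mon] J. Monnee, *No shortcuts to infinity: Weil–Petersson distance in Calabi–Yau complex structure moduli space*, arXiv:2610.00470.

[Moo] G. W. Moore, *Arithmetic and attractors*, arXiv:hep-th/9807087.

[Schm] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

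[Schn] C. Schnell, *Complex analytic Néron models for arbitrary families of intermediate Jacobians*, Invent. Math. 188 (2012).

[vdDM] L. van den Dries and C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).

[Wan] C.-L. Wang, *On the incompleteness of the Weil–Petersson metric along degenerations of Calabi–Yau manifolds*, Math. Res. Lett. 4 (1997).

[YC] Y. Yomdin and G. Comte, *Tame geometry with application in smooth analysis*, Lecture Notes in Math. 1834, Springer, 2004.
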